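\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\GG}{\operatorname{GG}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}

\title{Generalized gamma approximation with rates for urns\\ via shuffled cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Pek\"oz, R\"ollin and Ross on the optimal rate of convergence of a P\'olya urn with immigration to its generalized gamma limit. The number of white balls is realized as the time at which a given suit is completed in a shuffled deck, conditional on that suit being completed first. This yields an exact formula for its distribution, from which the moment asymptotics follow directly and the rate follows from a single one-sided estimate. The argument covers all parameters of the original theorem, does not use Stein's method, and also gives a bound in total variation.

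\medskip
\noindent\emph{AMS subject classifications.} Primary 60F05, 60C05; secondary 60E15.

\noindent\emph{Key words and phrases.} Generalized gamma distribution, P\'olya urn with immigration, rate of convergence, sampling without replacement.
\end{abstract}

\section{Introduction}\label{sec:intro}

P\'olya urns that receive an extra black ball at regular intervals describe degrees in preferential attachment graphs, sizes of subtrees of random binary trees and local times of random walk [see \citet{PRR2016,PRR2017}]. The main theorem of \citet{PRR2016} says that the scaled number of white balls in such an urn has a generalized gamma limit, and it gives the exact order of the error in the Kolmogorov metric. Its proof develops Stein's method for the limit and then couples the urn to a distributional transformation of itself.

Here we derive that theorem (Theorem~\ref{thm:urn} below) from a formula for the point probabilities of the urn (Proposition~\ref{prop:exact} below). The formula has just one factor that is not explicit, namely the chance that a random hand of cards contains no complete suit. Since the normalizing constant is known exactly, an upper bound on this chance is all that is required, and such a bound comes from a simple exchange of cards. The only outside result we use is Stirling's formula.

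We first recall the limit law and the urn, and then state the formula.

\subsection{Generalized gamma distribution}

\begin{definition}
Given $\alpha,\beta>0$, we write $\GG(\alpha,\beta)$ for the \emph{generalized gamma distribution}, which has density
\[
\varphi_{\alpha,\beta}(x)=\frac{\beta}{\Gamma(\alpha/\beta)}\,x^{\alpha-1}e^{-x^\beta},\qquad x>0.
\]
\end{definition}

For $\alpha\geq1$, both $\varphi_{\alpha,\beta}(x)$ and $x\varphi_{\alpha,\beta}(x)$ are bounded. Errors are measured by the Kolmogorov distance $\dk(\law(X),\law(Y))=\sup_t|\IP[X\leq t]-\IP[Y\leq t]|$.

\subsection{P\'olya urn with immigration}

Fix positive integers $l$ and $w$, and put one black ball and $w$ white balls into an urn. A draw consists of picking a ball uniformly at random and returning it together with a new ball of its color. Following draws $l,2l,3l,\ldots,$ one further black ball is put in. The law of the number of white balls after $n$ draws is denoted by $\mathcal{P}^l_n(1,w)$.

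\begin{theorem}[\citet{PRR2016}, Theorem~1.2]\label{thm:urn}
Suppose $N_n\sim\mathcal{P}^l_n(1,w)$. As $n\to\infty$, we have $\IE N_n^k\asymp n^{kl/(l+1)}$ for each integer $k\geq0$,
\begin{equation}\label{eq:moment}
\IE N_n^{l+1}\sim w\Bigl(\frac{l+1}{l}\Bigr)^{l}n^l
\qquad\text{and}\qquad
\mu_n:=\Bigl(\frac{l+1}{w}\,\IE N_n^{l+1}\Bigr)^{1/(l+1)}\sim(l+1)\Bigl(\frac nl\Bigr)^{l/(l+1)}.
\end{equation}
Moreover, for some positive $c$ and $C$ that depend only on $l$ and $w$, and for all $n\geq1$,
\begin{equation}\label{eq:rate}
c\,n^{-l/(l+1)}\leq\dk\bigl(\law(N_n/\mu_n),\GG(w,l+1)\bigr)\leq C\,n^{-l/(l+1)}.
\end{equation}
\end{theorem}

\begin{remark}
In \citet{PRR2016}, the upper bound in~\eqref{eq:rate} is deduced from a general approximation result, their Theorem~1.16, which we neither use nor reprove. Their applications to trees and walks depend on Stein's method only through Theorem~\ref{thm:urn}.
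\end{remark}

\begin{remark}
The urn has since been studied from several directions. \citet{PRR2017} use Theorem~\ref{thm:urn} as an input to obtain multivariate rates, and \citet{JP2021} obtain tail bounds from the same distributional transformation. Moments and limit laws for wider classes of periodic urns are given by \citet{BMW2020} and \citet{Kuba2024}. For the classical P\'olya urn, \citet{Janson2020} reads optimal rates from the known exact distribution, and our approach is in that spirit.
\end{remark}

\subsection{An exact formula via shuffled cards}

For $n\geq l$, set
\begin{equation}\label{eq:notation}
r=l+1,\qquad m=\lfloor n/l\rfloor,\qquad M=n+m,\qquad \sigma_n=M/m^{1/r}.
\end{equation}
Consider a deck of $M$ distinct cards, made up of $m$ \emph{suits} of $r$ cards each and $n-lm$ \emph{jokers}, which belong to no suit. For $0\leq j\leq M$, let $q_n(j)$ be the probability that a uniformly chosen set of $j$ cards contains no complete suit, and let $q_n(j)=0$ for $j>M$. Note that $q_n$ does not depend on $w$.

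\begin{proposition}\label{prop:exact}
If $n\geq l$ and $N_n\sim\mathcal{P}^l_n(1,w)$, then for all integers $j\geq0$,
\begin{equation}\label{eq:exact}
\IP[N_n=w+j]=\binom{w+j-1}{w-1}\frac{q_n(j)}{K_w},
\qquad\text{where}\quad
K_w=\binom{M+w}{w}\prod_{i=1}^m\frac{ri}{w+ri}.
\end{equation}
\end{proposition}

The shape of the limit can be seen in~\eqref{eq:exact}. With $j$ near $\sigma_nx$, the binomial coefficient supplies the factor $x^{w-1}$. A hand of $j$ cards contains about $x^r$ complete suits on average, so $q_n(j)$ should supply the factor $e^{-x^r}$.

\begin{remark}
For $l=1$ and $w=2$, the deck consists of pairs, and our representation is the chord diagram description of preferential attachment due to \citet{BRST2001}. \citet{AH2014}, Section~3, use it in the language of the memory game to write down the point probabilities in this case. They obtain the Rayleigh limit with a Kolmogorov error of order at most $(\log n)^{3/2}n^{-1/2}$. For general periodic urns, \citet{BMW2020} give a correspondence with linear extensions of trees by successive insertions, and Step~1 in Section~\ref{sec:cards} is an argument of that type. These are the closest precedents we know. What we add is to remove the constraints on the order by symmetry, which leads to~\eqref{eq:exact} for all $l$ and $w$, and to extract the optimal rate from an upper bound on $q_n$ alone.
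\end{remark}

\begin{remark}\label{rem:tv}
On the way to~\eqref{eq:rate} we prove a bound in the stronger total variation metric: if $Z\sim\GG(w,l+1)$, then
\[
\dtv\bigl(\law(N_n),\law(\lceil\sigma_nZ\rceil)\bigr)=\bigo\bigl(n^{-l/(l+1)}\bigr).
\]
\end{remark}

Section~\ref{sec:cards} embeds the urn in a shuffled deck and proves Proposition~\ref{prop:exact}. Section~\ref{sec:proof} bounds $q_n$ and proves Theorem~\ref{thm:urn}.

\section{Shuffled cards: Proof of Proposition~\ref{prop:exact}}\label{sec:cards}

Number the suits $1,\ldots,m$ and mark one card in each. Add a further suit, numbered $0$, which has $w$ cards, and lay out all $M+w$ cards in a row in uniformly random order. Let $T_i$ be the position, counted from the left, of the rightmost card of suit $i$, and define the events
\begin{align*}
E&=\{T_0<T_i\text{ for all }1\leq i\leq m\},\\
A&=\{T_0<T_1<\cdots<T_m,\text{ and each marked card is the rightmost of its suit}\}.
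\end{align*}
We compute $\IP[T_0=w+j,\,E]$ in two ways.

\medskip
\noindent\emph{Step 1. Given $A$, the law of $T_0$ is $\mathcal{P}^l_n(1,w)$.}
A row of $k$ cards has $k+1$ gaps, counting the two ends. Build the random row by inserting the cards one at a time into gaps chosen independently and uniformly. Insert suit $0$ first, then suits $1,\ldots,m$ in turn, each with its marked card last, and finally the jokers. Then $A$ is precisely the event that every marked card is inserted at the right end. Hence
\[
\IP[A]=\prod_{i=1}^m\frac1{w+ri},
\]
and given $A$, the other insertions are still independent and uniform.

Once suit $0$ is in place, call a gap white if it lies to the left of the rightmost card of suit $0$, and black otherwise. At that moment there are $w$ white gaps and one black gap. Given $A$, each of the $n$ unmarked cards still to come picks a uniform gap and splits it into two gaps of the same color. After every $l$th of these cards, a marked card is put at the right end and creates one more black gap. The gaps therefore evolve as the balls of the urn, and the final number of white gaps is $T_0$.

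\medskip
\noindent\emph{Step 2. Symmetry.}
Partition $E$ according to the relative order of $T_1,\ldots,T_m$ and the identity of the rightmost card in each of the suits $1,\ldots,m$. Each of the $m!\,r^m$ resulting events is obtained from $A$ by renaming cards outside suit $0$, which changes neither $T_0$ nor the law of the row. So by Step~1,
\begin{equation}\label{eq:first}
\IP[T_0=w+j,\,E]=m!\,r^m\,\IP[T_0=w+j,\,A]=\IP[N_n=w+j]\prod_{i=1}^m\frac{ri}{w+ri}.
\end{equation}

\noindent\emph{Step 3. A direct count.}
Let $0\leq j\leq M$. The positions of suit $0$ form a uniform $w$-subset of $\{1,\ldots,M+w\}$, whose maximum is $T_0$. Given $T_0=w+j$, the cards outside suit $0$ that lie to the left of position $T_0$ form a uniform $j$-subset of the original deck. The event $E$ occurs if and only if this subset contains no complete suit. Thus
\begin{equation}\label{eq:second}
\IP[T_0=w+j,\,E]=\binom{w+j-1}{w-1}\binom{M+w}{w}^{-1}q_n(j),
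\end{equation}
and for $j>M$ both sides vanish. Comparing~\eqref{eq:first} with~\eqref{eq:second} gives~\eqref{eq:exact}.\qed

\section{Proof of urn Theorem~\ref{thm:urn}}\label{sec:proof}

We keep the notation~\eqref{eq:notation} and write $\sigma=\sigma_n$ and $x_+=\max(x,0)$. The one estimate we need is an instance of the negative dependence of sampling without replacement [see \citet{JP1983}]. We prove it by an exchange coupling of the kind familiar from \citet{BHJ1992}.

\begin{lemma}\label{lem:hand}
For all $n\geq l$ and $j\geq0$, we have $q_n(j)\leq\exp\{-(j-l)_+^r/\sigma^r\}$.
\end{lemma}

\begin{proof}
The claim is trivial unless $r\leq j\leq M$. Let $S$ be a uniform set of $j$ cards, let $B_i$ be the event that $S$ contains suit $i$, and let $D_i$ be the event that none of $B_1,\ldots,B_i$ occurs, with $\IP[D_0]=1$. Then
\[
p:=\IP[B_i]=\prod_{k=0}^{l}\frac{j-k}{M-k}\geq\Bigl(\frac{j-l}{M}\Bigr)^r.
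\]
Fix $i$, and form $S'$ from $S$ by adding the missing cards of suit $i$ and discarding equally many cards, chosen uniformly from those of $S$ outside suit $i$. By symmetry among the cards outside suit $i$, the set $S'$ is distributed as $S$ given $B_i$. The exchange cannot complete any other suit, so $\IP[D_{i-1}\mid B_i]\geq\IP[D_{i-1}]$, and hence
\[
\IP[D_i]=\IP[D_{i-1}]-p\,\IP[D_{i-1}\mid B_i]\leq(1-p)\,\IP[D_{i-1}].
\]
It follows that $q_n(j)=\IP[D_m]\leq e^{-mp}$, and $mp\geq(j-l)^r/\sigma^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
Finitely many values of $n$ can be absorbed into the constants, so we assume $n\geq l$ except in the last paragraph. Implied constants do not depend on $n$. From~\eqref{eq:notation},
\begin{equation}\label{eq:sigma}
\sigma\sim r(n/l)^{l/r},
\end{equation}
and in particular $n^{-1}=\bigo(\sigma^{-1})$. By Stirling's formula, $\Gamma(x+a)/\Gamma(x)=x^a(1+\bigo(x^{-1}))$ as $x\to\infty$ with $a$ fixed. So for each fixed integer $v\geq1$,
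\begin{equation}\label{eq:K}
K_v=\binom{M+v}{v}\frac{\Gamma(1+v/r)\,\Gamma(m+1)}{\Gamma(m+1+v/r)}
=\frac{\Gamma(v/r)}{r\,(v-1)!}\,\sigma^v\bigl(1+\bigo(n^{-1})\bigr).
\end{equation}

\medskip
\noindent\emph{Moments.}
Let $x^{\overline k}=x(x+1)\cdots(x+k-1)$. Multiplication by this factor raises $w$ to $w+k$, as in \citet{PRR2016}, Lemma~4.2. Here that is just the identity
\[
(w+j)^{\overline k}\binom{w+j-1}{w-1}=w^{\overline k}\binom{w+k+j-1}{w+k-1}.
\]
Since the probabilities~\eqref{eq:exact} with $w+k$ in place of $w$ sum to one, \eqref{eq:K} gives
\[
\IE N_n^{\overline k}=w^{\overline k}\,\frac{K_{w+k}}{K_w}
=\frac{\Gamma((w+k)/r)}{\Gamma(w/r)}\,\sigma^k\bigl(1+\bigo(n^{-1})\bigr),\qquad k\geq0.
\]
For $x\geq1$ and $k\geq1$ we have $0\leq x^{\overline k}-x^k\leq k!\,x^{\overline{k-1}}$, and therefore
\begin{equation}\label{eq:allmoments}
\IE N_n^k=\frac{\Gamma((w+k)/r)}{\Gamma(w/r)}\,\sigma^k\bigl(1+\bigo(\sigma^{-1})\bigr).
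\end{equation}
For $k=r$ the ratio of gamma functions equals $w/r$, so
\begin{equation}\label{eq:mu}
\mu_n/\sigma=1+\bigo(\sigma^{-1}).
\end{equation}
Together with~\eqref{eq:sigma}, the last two displays give $\IE N_n^k\asymp n^{kl/r}$ and~\eqref{eq:moment}.

\medskip
\noindent\emph{Upper bound.}
Put $\varphi=\varphi_{w,r}$ and $\eps=(w+l)/\sigma$. Let $X=(N_n-U)/\sigma$, where $U$ is uniform on $(0,1)$ and independent of $N_n$. Then $X$ has density $f(x)=\sigma\,\IP[N_n=\lceil\sigma x\rceil]$ for $x>0$. This vanishes unless $\lceil\sigma x\rceil=w+j$ for some $j\geq0$, and in that case
\[
\binom{w+j-1}{w-1}\leq\frac{(\sigma x)^{w-1}}{(w-1)!}
\qquad\text{and}\qquad
\frac{j-l}{\sigma}\geq x-\eps.
\]
By Proposition~\ref{prop:exact}, Lemma~\ref{lem:hand} and~\eqref{eq:K}, there is thus a constant $C_1\geq0$, depending only on $l$ and $w$, such that
\[
f(x)\leq g(x):=(1+C_1\eps)\,\frac{r}{\Gamma(w/r)}\,x^{w-1}e^{-(x-\eps)_+^r},\qquad x>0.
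\]
Clearly $\varphi\leq g$ as well. Expanding $(y+\eps)^{w-1}$ by the binomial theorem shows that
\[
\int_0^\infty x^{w-1}e^{-(x-\eps)_+^r}\,dx
=\frac{\eps^w}{w}+\int_0^\infty(y+\eps)^{w-1}e^{-y^r}\,dy
=\frac{\Gamma(w/r)}{r}+\bigo(\eps),
\]
so $\int g=1+\bigo(\eps)$. As $f$ and $\varphi$ are probability densities lying below $g$,
\begin{equation}\label{eq:L1}
\int|f-\varphi|\leq\int(g-f)+\int(g-\varphi)=2\Bigl(\int g-1\Bigr)=\bigo(\sigma^{-1}).
\end{equation}
Since $N_n=\lceil\sigma X\rceil$, this already proves the bound in Remark~\ref{rem:tv}.

It remains to change the scaling from $\sigma$ to $\mu_n$. Let $G$ be the distribution function of $\GG(w,r)$. For $t>0$ we have $\IP[N_n\leq\mu_nt]=\IP[X\leq\lfloor\mu_nt\rfloor/\sigma]$. Comparing this in turn with $G(\lfloor\mu_nt\rfloor/\sigma)$, $G(\mu_nt/\sigma)$ and $G(t)$ yields
\[
\bigl|\IP[N_n\leq\mu_nt]-G(t)\bigr|
\leq\int|f-\varphi|+\frac1\sigma\sup_{x>0}\varphi(x)+\Bigl|\log\frac{\mu_n}{\sigma}\Bigr|\sup_{x>0}x\varphi(x).
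\]
By~\eqref{eq:L1}, \eqref{eq:mu} and~\eqref{eq:sigma}, the right-hand side is $\bigo(n^{-l/r})$. This is the upper bound in~\eqref{eq:rate}.

\medskip
\noindent\emph{Lower bound.}
This is the usual lattice argument, as in \citet{PRR2013}, Lemma~4.1. Let $n\geq1$ and $k=\lceil\mu_n\rceil$. Because $N_n\geq w$, we have $\mu_n\geq1$, so the open interval $I=(k/\mu_n,(k+1)/\mu_n)$ is contained in $[1,3]$. The variable $N_n/\mu_n$ takes no value in $I$, and hence
\[
2\,\dk\bigl(\law(N_n/\mu_n),\GG(w,r)\bigr)\geq\int_I\varphi\geq\frac1{\mu_n}\min_{1\leq x\leq3}\varphi(x).
\]
In view of~\eqref{eq:moment}, this is the lower bound in~\eqref{eq:rate}.
\end{proof}

\end{document}
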